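\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cqg}{\C_q[G]}
\newcommand{\ii}{\mathbf i}
\newcommand{\uu}{\mathbf u}
\newcommand{\hh}{\mathbf h}
\newcommand{\muu}{\boldsymbol\mu}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tm}{\tilde M_{\ii}}
\newcommand{\tirr}{\widetilde{\mathrm{Irr}}\,T}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gk}{\operatorname{GKdim}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

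\title{Simple Modules of Quantum Coordinate Algebras at Generic $q$ and Twisted Tensor Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Zhang and Zhang embedded each quantum double Bruhat cell of a semisimple group $G$ in a quantum torus, and conjectured that a certain bundle of simple modules of the torus restricts to a bundle of simple $\cqg$-modules. We show that the conjecture is false as soon as $G$ has a simple factor of rank at least two. We then show that it becomes true, for every $G$ and every double reduced word, after twisting by one symplectic transvection. No pivot elements are needed. We construct simple modules for every primitive ideal, which completes Dixmier's program for $\cqg$. We also prove a Bernstein inequality: a simple $\cqg$-module has Gelfand--Kirillov dimension at least half the dimension of its symplectic leaf. Our modules attain this bound.
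\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected, simply connected semisimple complex algebraic group of rank $n$ with Weyl group $W$, and suppose that $q\in\C^*$ is not a root of unity. Dixmier's program for the quantum coordinate algebra $\cqg$ asks for a list of the primitive ideals, and for the construction of a simple module for each of them.

The list is known from the work of Joseph \cite{Jo}, Hodges--Levasseur--Toro \cite{HLT} and Yakimov \cite{Ya}. Every primitive ideal has a type $(w_1,w_2)\in W\times W$. The ideals of this type correspond to the symplectic leaves in the double Bruhat cell $G^{w_1,w_2}$. These leaves have dimension $2r$, where
\begin{equation}\label{eq-r}
r=\tfrac12\big(l(w_1)+l(w_2)+\operatorname{rank}(w_1-w_2)\big).
\end{equation}

Less is known about the modules. Levendorski\u\i\ and Soibelman \cite{LS} treated the types $(w,w)$, and Lee \cite{Le} recently classified the simple modules for $G=SL_2$. The closest work to ours is that of Zhang, Zhang and Zhang \cite{ZZZ}. To a double reduced word $\ii$ for $(w_1,w_2)$ they attach a quantum torus $T$, a tensor module $\tm$, and a bundle $\tirr$ of simple $T$-quotients of $\tm$. Their main result (Theorem 3.59 and Corollary 3.60 there) asserts that these quotients remain simple over $\cqg$ if there are ``enough pivot elements''. They check this hypothesis when $w_1,w_2$ have disjoint supports and when $G=SL_3$. Their Conjecture 3.69 states that for every $G$ and $(w_1,w_2)$ there is a word $\ii$ for which $\tirr$ is a bundle of simple $\cqg$-modules onto the primitive ideals of type $(w_1,w_2)$.

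We first settle this conjecture: it holds for $G$ if and only if $G$ is a product of copies of $SL_2$ (Theorem \ref{thm-false}). The smallest counterexample is $G=SL_3$ with $(w_1,w_2)=(e,w_0)$. This case does have enough pivot elements, so the main result of \cite{ZZZ} also needs a correction (Remark \ref{rem-gap}).

Our main theorem supplies a correction that requires no hypothesis. We let $\cqg$ act through a suitable power of a transvection of $T$. Then, for \emph{every} $G$, $(w_1,w_2)$ and $\ii$, the $\cqg$-submodules of $\tm$ are its $T$-submodules, and $\tirr$ is a bundle of simple $\cqg$-modules with the predicted base and fibers (Theorem \ref{thm-main}). In fact every simple $T$-module becomes a simple $\cqg$-module after a twist of this kind (Theorem \ref{thm-every}). For each primitive ideal we obtain simple modules with a basis indexed by $\Z^r$, on which matrix coefficients act by explicit difference operators (Theorem \ref{thm-dixmier}). Each primitive ideal also annihilates a simple quotient of an ordinary tensor product of lifted $\C_q[SL_2]$-modules (Corollary \ref{cor-tensor}).

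These modules are as small as possible. We prove that every simple $\cqg$-module $M$ of type $(w_1,w_2)$ satisfies
\[\gk M\ge r\]
(Theorem \ref{thm-bernstein}). This is the generic counterpart of the theorem of De Concini and Procesi \cite{DP} that such modules have dimension $\ell^{\,r}$ at an $\ell$-th root of unity. Earlier results on these dimensions concern unitarizable modules \cite{CS,BhS}, and Bernstein inequalities were known for quantum tori \cite{Sa} and for algebras of quantized Weyl type \cite{BGMM}. The inequality also shows what survives without a twist. Over the quantum double Bruhat cell, each member of $\tirr$ has finite length and a simple socle, and is simple after a generic rescaling (Theorem \ref{thm-holonomic}).

Several ideas are borrowed. The localization in Section \ref{sec-loc} is that of \cite{ZZZ}; we reprove it in the slightly stronger form we need. Related tori come from the cluster structure of \cite{GY}. The use of a relation with a unique extremal term goes back to Bieri and Strebel \cite{BS}. Lemma \ref{lem-ad} is a quantitative form of the adjoint action argument of \cite{Jo,HLT}. The counting in Theorem \ref{thm-bernstein} follows Joseph's proof for the Weyl algebra, as developed in \cite{Ba,AHJ}. The functional equation in Theorem \ref{thm-holonomic} follows Bernstein \cite{Be}.

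\section{Preliminaries}

\subsection{Quantum Coordinate Algebra}

We use the conventions of \cite{Ja,ZZZ} for $U=U_q(\mathfrak g)$. Thus $d_i=(\alpha_i,\alpha_i)/2\in\Z_{>0}$, $q_i=q^{d_i}$, and
\[\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.\]
We fix a logarithm of $q$, so that its rational powers are defined. Let $P$ be the weight lattice, $\omega_i$ the fundamental weights, and $\rho=\sum\omega_i$.

The algebra $\cqg$ is spanned by the matrix coefficients $c_{f,v}(u)=f(uv)$ of finite dimensional type $1$ modules, with $c_{f,v}c_{f',v'}=c_{f\otimes f',v\otimes v'}$. We grade it by $\wt v$. A covector has \emph{weight} $\nu$ if it vanishes on all other weight spaces.

For $\lambda\in P^+$, let $v_\lambda\in V(\lambda)$ be a highest weight vector and $v_{-\lambda}\in V(-w_0\lambda)$ a lowest weight vector. Let $R_\lambda^\pm$ be the span of the $c_{f,v_{\pm\lambda}}$. Then $R^\pm_\lambda R^\pm_\mu\subset R^\pm_{\lambda+\mu}$, and $\cqg=\sum_{\lambda,\mu}R^+_\lambda R^-_\mu$ by \cite[9.2.2]{Jo}. The Demazure modules are
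\[V^+_{w,\lambda}=U^+V(\lambda)_{w\lambda},\qquad V^-_{w,\lambda}=U^-V(-w_0\lambda)_{-w\lambda}.\]
If $s_iw>w$, then $V^\pm_{s_iw,\lambda}$ contains $V^\pm_{w,\lambda}$ and is stable under $E_i$ and $F_i$ \cite[\S4.4]{Jo}. We write $c^\pm_{w,\lambda}=c_{f,v_{\pm\lambda}}$, where $f$ is a suitably normalized covector of weight $\pm w\lambda$.

\subsection{Spectra of $\cqg$}

Fix $(w_1,w_2)$. Let $J$ be the ideal generated by the $c_{f,v_\lambda}$ with $f(V^+_{w_1,\lambda})=0$ and the $c_{g,v_{-\lambda}}$ with $g(V^-_{w_2,\lambda})=0$. Let $E$ be the multiplicative set generated by the $c^+_{w_1,\lambda}$ and $c^-_{w_2,\lambda}$. Its elements are regular and normal modulo $J$. Put
\[R=\cqg/J,\qquad A=R[E^{-1}],\qquad Z=Z(A).\]
The algebra $A$ is the quantum double Bruhat cell, denoted $\cqg_{w_1,w_2}$ in \cite{ZZZ}. Let $\mathcal S$ be the set of indices occurring in $w_1$ or $w_2$, and put $s=|\mathcal S|$ and $P'=\bigoplus_{i\notin\mathcal S}\Z\omega_i$.

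\begin{thm}[{\cite[\S10.3]{Jo}, \cite[Theorems 2.1, 2.3, 3.1]{Ya}}]\label{thm-joseph}
(i) Each prime ideal of $\cqg$ contains $J$ and avoids $E$ for exactly one pair $(w_1,w_2)$, called its type.

(ii) The only graded ideals of $A$ are $0$ and $A$.

(iii) $Z$ is a Laurent polynomial algebra in $d=\dim\ker(w_1-w_2)$ variables. It is generated by the $c^+_{w_1,\mu}$ with $\mu\in P'$, and the $c^+_{w_1,\lambda}(c^-_{w_2,\lambda})^{-1}$ with $\lambda\in\ker(w_1-w_2)\cap\bigoplus_{i\in\mathcal S}\Z\omega_i$. Here $c^\pm_{w,\lambda}$ is extended multiplicatively to $\lambda\in P$.

(iv) For each maximal ideal $\mm$ of $Z$, the ideal $\mm A$ is maximal. Its preimages $P_\mm\subset\cqg$ are distinct, and they are exactly the primitive ideals of type $(w_1,w_2)$.
\end{thm}

By (iv), any nonzero $A$-module killed by $\mm$ has annihilator $P_\mm$ in $\cqg$. The type of a simple module is the type of its annihilator. On a simple module of type $(w_1,w_2)$ the normal elements in $E$ act bijectively, so it is an $A$-module.

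\subsection{Quantum Torus}

Let $\Lambda$ be a lattice with an integral alternating form $\pa{\cdot}{\cdot}$. Its quantum torus $T$ has a basis $I(\muu)$, $\muu\in\Lambda$, with
\[I(\muu)I(\muu')=q^{\pa{\muu}{\muu'}/2}I(\muu+\muu').\]
A \emph{monomial} is a nonzero multiple of a basis element. The center of $T$ is spanned by the monomials of the radical $\Lambda_Z$ of the form. We write $L_q(2)=\C\langle x^{\pm1},y^{\pm1}\rangle/(xy-qyx)$.

\begin{lem}\label{lem-ore}
Let $B\subset T$ be a subalgebra, $z\in B$ a monomial, and $B'=B[z^{-1}]\subset T$.

(i) We have $B'=\bigcup_k z^{-k}B=\bigcup_k Bz^{-k}$.

(ii) If $z$ acts locally finitely on a $B'$-module, then every $B$-submodule is a $B'$-submodule.

(iii) Let $N$ be a simple $B'$-module and $0\ne v\in N$. If $z^kv\in Bz^{k+1}v$ for all $k\in\Z$, then $N$ is simple over $B$.
\end{lem}

\begin{proof}
(i) Write $a\in B$ as a sum $a_1+\dots+a_p$ of eigenvectors for conjugation by $z$, with distinct eigenvalues. The elements $z^{p-l}az^l$, $0\le l\le p$, lie in $B$. By the Vandermonde determinant, so do $z^pa_j$ and $a_jz^p$. Hence $az^{-k}\in z^{-k-p}B$ and $z^{-k}a\in Bz^{-k-p}$.

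(ii) The element $z$ is injective, hence bijective, on each finite dimensional $z$-stable subspace.

(iii) The modules $Bz^kv$ all coincide, and their union is $B'v=N$. If $v'\ne0$, then $v\in B'v'$, so $Bv'$ contains some $z^kv$ by (i).
\end{proof}

\section{Representation Theory}

\subsection{Tensor Modules and Weight Strings}

Fix a double reduced word $\ii=(i_1,\dots,i_m)$. Its negative letters form a reduced word for $w_1$, and its positive letters form one for $w_2$. We assume $m\ge1$, since $R$ is commutative when $m=0$. Put $\epsilon_k=\operatorname{sgn}i_k$ and $\alpha_{(k)}=\alpha_{|i_k|}$. Put $X_k=E_{i_k}$ if $i_k>0$, and $X_k=F_{|i_k|}$ if $i_k<0$.

Restriction to the subalgebra generated by $X_k$ and $K_{|i_k|}^{\pm1}$ gives a homomorphism $\pi_k:\cqg\to L_{q_{|i_k|}}(2)$. It factors through $\C_{q_{|i_k|}}[SL_2]$, whose matrix of generators goes to
\[\begin{pmatrix}x&y\\0&x^{-1}\end{pmatrix}\ \text{ if }i_k>0,\qquad \begin{pmatrix}x&0\\y&x^{-1}\end{pmatrix}\ \text{ if }i_k<0.\]
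Let $\pi_0:\cqg\to\C[P]\to\C[P']$ be restriction to the Cartan subalgebra, followed by the coordinate projection $\mu\mapsto\bar\mu$. Define
\[\pi=(\pi_0\otimes\pi_1\otimes\dots\otimes\pi_m)\Delta^{(m)}:\cqg\to L:=\C[P']\otimes\bigotimes_{k=1}^mL_{q_{|i_k|}}(2).\]
The \emph{tensor module} is the $L$-module $\tm=\C[P']\otimes M_1\otimes\dots\otimes M_m$. Here $M_k$ has a basis $e_j$, $j\in\Z$, with $xe_j=e_{j-1}$ and $ye_j=\gamma_kq_{|i_k|}^je_j$, for a parameter $\gamma_k\in\C^*$.

The factor $\C[P']$ is trivial when $s=n$, and then these are exactly the definitions of \cite{ZZZ}. We add it because otherwise the central elements $c^+_{w_1,\omega_i}$, $i\notin\mathcal S$, would act as $1$, and some primitive ideals would be missed.

Let $\Lambda$ be the lattice of \emph{weight strings} $\muu=(\mu_0,\dots,\mu_m)\in P^{m+1}$ such that $\mu_{k-1}-\mu_k=\epsilon_kb_k\alpha_{(k)}$ with $b_k\in\Z$. Put
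\[a_k=\tfrac12(\mu_{k-1}+\mu_k,\alpha_{(k)}^\vee)\in\Z,\qquad I(\muu)=q^{-\frac12\sum_k d_{|i_k|}a_kb_k}\;e^{\bar\mu_0}\otimes\bigotimes_{k=1}^m x^{a_k}y^{b_k}.\]
The data $(\bar\mu_0,a,b)$ determine $\muu$. So the $I(\muu)$ form a basis of a quantum torus $T\subset L$ of rank $m+n$, with
\begin{equation}\label{eq-form}
\pa{\muu}{\muu'}=\sum_kd_{|i_k|}(a_kb_k'-a_k'b_k)=\sum_k\big((\mu_k,\alpha_{(k)})b_k'-(\mu_k',\alpha_{(k)})b_k\big).
\end{equation}

Let $f$ and $v$ have weights $\nu$ and $\mu$. Then $\pi_k(c_{f,v})=0$ unless $\nu-\mu=\epsilon_kb\alpha_{(k)}$ with $b\ge0$. In that case it equals $f(X_k^bv)\,x^ay^b$, up to a nonzero constant depending only on the weights, where $a=\frac12(\nu+\mu,\alpha_{(k)}^\vee)$. Expanding the coproduct gives (cf. \cite[Proposition 3.16]{ZZZ})
\begin{equation}\label{eq-pi}
\pi(c_{f,v})=\sum_{\muu}\kappa_{\muu}\,f(X_1^{b_1}\cdots X_m^{b_m}v)\,I(\muu),\qquad\kappa_{\muu}\in\C^*.
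\end{equation}
The sum is over strings with $\mu_0=\nu$, $\mu_m=\mu$ and all $b_k\ge0$.

Let $\hh_\mu=(\mu,\dots,\mu)$. Let $\uu_k$ be the string with entries $\epsilon_k\alpha_{(k)}$ in positions $0,\dots,k-1$ and $0$ afterwards. Then $\muu=\hh_{\mu_m}+\sum b_k\uu_k$. Write $h^\mu=I(\hh_\mu)$ and $u_k=I(\uu_k)$. By \eqref{eq-form},
\begin{equation}\label{eq-u}
\pa{\uu_k}{\muu}=\epsilon_k\sum_{l<k}(\alpha_{(k)},\alpha_{(l)})b_l-(\mu_k,\alpha_{(k)}).
\end{equation}

\subsection{Localization of $\cqg$}\label{sec-loc}

Let $w^-_{\ge k}$ and $w^+_{\ge k}$ be the products of the reflections attached to the negative, respectively positive, letters among $i_k,\dots,i_m$. The next lemma is essentially \cite[Proposition 3.26]{ZZZ}.

\begin{lem}\label{lem-extremal}
The vectors $X_k^{b_k}\cdots X_m^{b_m}v_{\pm\lambda}$ lie in $V^\pm_{w^\mp_{\ge k},\lambda}$. Exactly one tuple $(b_k,\dots,b_m)$ gives a nonzero vector of weight $\pm w^\mp_{\ge k}\lambda$. If $\lambda=\rho$ and $\epsilon_k=\mp1$, then exactly one tuple gives a nonzero vector of weight $\pm(w^\mp_{\ge k}\rho+\alpha_{(k)})$, and it is obtained from the previous one by lowering $b_k$ by $1$.
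\end{lem}

\begin{proof}
We treat the upper signs, by descending induction on $k$. The first claim follows from the stability of Demazure modules. Put $w=w^-_{\ge k+1}$ and $\alpha=\alpha_{(k)}$. All weights of $V^+_{w,\lambda}$ are $\ge w\lambda$. So if $i_k>0$, the weight $w\lambda$ can only be reached with $b_k=0$.

If $i_k<0$, then $l=(w\lambda,\alpha^\vee)\ge0$, and $l>0$ for $\lambda=\rho$. No $w\lambda+j\alpha$ with $j>0$ is a weight of $V(\lambda)$. Hence $w\lambda$ is the only weight of $V^+_{w,\lambda}$ in $w\lambda+\Z\alpha$. Finally, $X_k^b$ is nonzero on this weight space for $0\le b\le l$. Both claims follow.
\end{proof}

By the lemma and \eqref{eq-pi}, $\pi$ kills $J$ and sends $E$ to monomials. The induced map $A\to T$ is graded, if $I(\muu)$ is given degree $\mu_m$. It is therefore injective by Theorem \ref{thm-joseph}(ii). From now on we regard $R\subset A\subset T$.

\begin{defn}
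A string $\zeta\in\Lambda$ is \emph{ample} if $I(\zeta)\in R$ and $R[I(\zeta)^{-1}]=T$.
\end{defn}

\begin{prop}\label{prop-ample}
(i) For $N_1,\dots,N_m$ chosen successively large enough, the monomials
\[z_0=c^+_{w_1,\rho}c^-_{w_2,\rho},\qquad z_k=z_{k-1}^{N_k}u_k^{-1}\]
lie in $R$, and $R[z_m^{-1}]=T$. In particular, ample strings exist.

(ii) If $\zeta$ is ample and $\muu\in\Lambda$, then $\muu+k\zeta$ is ample for $k\gg0$. No finite union of hyperplanes contains all ample strings.

(iii) The center of $T$ is $Z$, and the form \eqref{eq-form} has rank $2r$.
\end{prop}

\begin{proof}
(i) We have $R[z_0^{-1}]=A$. Suppose that $z_{k-1}\in R$ and that $B=R[z_{k-1}^{-1}]$ contains $A$ and $u_1^{\pm1},\dots,u_{k-1}^{\pm1}$.

Consider strings with a fixed $\mu_0$ and with $b_1=\dots=b_{l-1}=0$. By \eqref{eq-u}, $\pa{\uu_l}{\muu}$ is an injective function of $b_l$ on these. So we may take eigencomponents for conjugation by $u_1,\dots,u_{k-1}$ in turn. This shows that $B$ contains the part of the sum \eqref{eq-pi} with $b_1=\dots=b_{k-1}=0$.

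Apply this to $v=v_{-\epsilon_k\rho}$ and to covectors detecting the two vectors in Lemma \ref{lem-extremal}. We obtain $I(\muu)\in B$ and $I(\muu-\uu_k)\in B$ for some string $\muu$. This string differs from that of $c^+_{w_1,\rho}$ or $c^-_{w_2,\rho}$ by an integral combination of $\uu_1,\dots,\uu_{k-1}$. Thus $I(\muu)$ is a unit of $B$, and $u_k^{-1}\in B$.

For large $N_k$, Lemma \ref{lem-ore}(i) gives $z_{k-1}^{N_k-1}u_k^{-1}\in R$. Then $z_k\in z_{k-1}R$, so $R[z_k^{-1}]$ contains $z_{k-1}^{-1}$ and $u_k^{\pm1}$. This completes the induction. At the end we can extract the term with $b=0$ from \eqref{eq-pi}, which gives every $h^\mu$. Hence $R[z_m^{-1}]=T$.

(ii) For large $k$ we have $I(\muu+(k-1)\zeta)\in R$. Then $I(\muu+k\zeta)$ lies in $R$, and inverting it inverts $I(\zeta)$. If $\muu$ avoids the given hyperplanes, so do all but finitely many $\muu+k\zeta$.

(iii) Since $T$ is a localization of $A$, we have $Z\subset Z(T)$. If $t$ is a central monomial, then $\{a\in A\mid at\in A\}$ is a nonzero graded ideal of $A$, so $t\in A$. Thus $Z(T)=Z$, and the form has rank $m+n-d=2r$.
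\end{proof}

\subsection{Weight Spaces of $\tm$}

We recall the bundle of \cite[Section 3.5]{ZZZ}. The map $\muu\mapsto(\bar\mu_0,a)$ from $\Lambda$ to $P'\oplus\Z^m$ is onto, because $a$ depends triangularly on $b$ with diagonal entries $\pm1$. Its kernel $\Lambda^0$ has rank $s\ge1$. By \eqref{eq-form}, $\Lambda^0$ is isotropic and $\Lambda^0\cap\Lambda_Z=0$. The corresponding subalgebra $T^0$ consists of the elements of $T$ that involve only the $y$'s. It acts diagonalizably on $\tm$, and
\[\tm\simeq T\otimes_{T^0}\C_\chi\]
for a character $\chi$ determined by the $\gamma_k$.

Let $\mathcal C$ be the centralizer of $T^0$ in $T$, and let $\mathcal C'=\mathcal C/\mathcal C\ker\chi$. This is a quantum torus with lattice $(\Lambda^0)^\perp/\Lambda^0$, and it is the $\chi$-weight space of $\tm$. Monomials permute the weight spaces transitively, and those preserving a weight space lie in $\mathcal C$. Hence $T$-submodules of $\tm$ correspond to left ideals of $\mathcal C'$, and simple $T$-quotients correspond to simple $\mathcal C'$-modules. Since $\mathcal C'$ is a noetherian domain, $\tm$ is indecomposable over $T$.

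The radical of $(\Lambda^0)^\perp/\Lambda^0$ is the saturation of the image of $\Lambda_Z$. This image is already saturated. Indeed, the string of $c^+_{w_1,\lambda}(c^-_{w_2,\lambda})^{-1}$ has $a_k=(w^{-\epsilon_k}_{\ge k+1}\lambda,\alpha_{(k)}^\vee)$. If a prime divides all the $a_k$, then by descending induction it divides all the $(\lambda,\alpha_{(k)}^\vee)$. The claim now follows from Theorem \ref{thm-joseph}(iii). Therefore
\begin{equation}\label{eq-c}
\mathcal C'\simeq Z\otimes L_{q^{m_1}}(2)\otimes\dots\otimes L_{q^{m_{r-s}}}(2)
\end{equation}
for some positive integers $m_j$. The bundle $\tirr$ consists of the simple $T$-quotients of $\tm$ that correspond to the modules $Z/\mm\otimes N_1\otimes\dots\otimes N_{r-s}$ with each $N_j$ simple. If $r=s$, it contains every simple $T$-quotient.

\subsection{Failure of the Conjecture}

\begin{prop}\label{prop-false}
Suppose that $w_1=e$ and that $\ii$ has a repeated letter. Then, for all values of the $\gamma_k$, some simple $T$-quotient of $\tm$ is not simple over $\cqg$.
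\end{prop}

\begin{proof}
Here $\pi$ factors through restriction to the positive Borel subalgebra. The algebra of these restrictions is generated by the $c_{f,v}$ with $\wt f-\wt v\in\{0,\alpha_1,\dots,\alpha_n\}$, by the nondegeneracy of the pairing of the two Borel subalgebras \cite[9.2.12]{Jo}. So $R$ is generated by the $h^\mu$ and by elements
\[g_i=\sum_{k:\,i_k=i}\kappa_ku_k,\qquad\kappa_k\in\C^*.\]

Let $j<j'$ be consecutive occurrences of a letter $i$. Put
\[Y=-(\kappa_ju_j)^{-1}\kappa_{j'}u_{j'},\qquad\deg\muu=a_j-a_{j'}.\]
As all letters are positive, \eqref{eq-u} reads $\pa{\uu_k}{\muu}=(\alpha_{(k)},\mu_0)-2d_{i_k}a_k$. Hence
\[YI(\muu)=q_i^{2\deg\muu}I(\muu)Y.\]
We have $\deg\uu_j=\deg\uu_{j'}=1$, and $\deg\uu_l=(\alpha_{(l)},\alpha_i^\vee)\le0$ for $j<l<j'$. The remaining $\uu_l$ and all $\hh_\mu$ have degree $0$.

In particular $Y$ commutes with $T^0$. Its string has $a_j=1$, so $T^0[Y^{\pm1}]$ is a Laurent polynomial ring over $T^0$. Extend $\chi$ by $Y\mapsto1$, and let $N$ be a simple quotient of the induced $T$-module. Then $N$ is a quotient of $\tm$, and
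\[N=\bigoplus_{p\in\Z}N_p,\qquad N_p=\ker(Y-q_i^{2p})\ne0.\]
The only part of a generator of $R$ that raises $p$ is $\kappa_ju_j+\kappa_{j'}u_{j'}=\kappa_ju_j(1-Y)$. It raises $p$ by $1$ and kills $N_0$. So $\bigoplus_{p\le0}N_p$ is a proper nonzero $R$-submodule.
\end{proof}

\begin{thm}\label{thm-false}
Conjecture 3.69 of \cite{ZZZ} holds for $G$ if and only if $G$ is a product of copies of $SL_2$.
\end{thm}

\begin{proof}
Suppose that $i$ and $j$ are adjacent in the Dynkin diagram, and take $(w_1,w_2)=(e,s_is_js_i)$. Since $w_2$ is a reflection of length $3$, we have $r=s=2$. So $\tirr$ contains every simple $T$-quotient of $\tm$. Every reduced word of $w_2$ has a repeated letter, so Proposition \ref{prop-false} applies to all of them.

Now let $G=SL_2$. For $m\le1$ the modules in question are visibly simple. For $\ii=(-1,1)$, put $t=y\otimes y$. Then $x_{11}=x\otimes x$, $x_{22}=x_{11}^{-1}+t$, and $x_{12}x_{21}\in\C^*x_{11}t$. Let $N$ be an $R$-submodule of $\tm$. For a $t$-eigenvector $v\in N$ we have $x_{11}^{-1}v=x_{22}v-tv\in N$. For any $v\in N$ with eigencomponents $v_j$, a Vandermonde argument with $x_{11}$ and $x_{11}t$ gives $x_{11}^pv_j\in N$ for large $p$. Hence $v_j\in N$. So $N$ is stable under $t^{\pm1}$ and $x_{11}^{-1}$, and these generate $T$ over $R$.

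For a product of copies of $SL_2$, the members of $\tirr$ are outer tensor products of the modules just considered. They are simple by the density theorem.
\end{proof}

\begin{rem}\label{rem-gap}
For $G=SL_3$ and $\ii=(1,2,1)$, the element $g_1$ above is, up to a unit, $x_{12}=y\otimes x\otimes x^{-1}+x\otimes1\otimes y$. There are enough pivot elements in this case by \cite[Corollary 3.56]{ZZZ}. So Corollaries 3.58 and 3.60 of \cite{ZZZ} fail, and with them the proof of Theorem 3.59 there. The gap is in Step 1 of their Proposition 3.57, where the sum of a ray and a bounded box is identified with an orthant. We do not use these statements.
\end{rem}

\subsection{Twisted Tensor Modules}

For $\zeta\in\Lambda$, the transvection
\[\tau(\muu)=\muu+\pa{\muu}{\zeta}\zeta\]
preserves the form and fixes $\zeta$ and $\Lambda_Z$. It defines an automorphism $I(\muu)\mapsto I(\tau\muu)$ of $T$ that is the identity on $Z$. For a $T$-module $N$ and $p\in\Z$, let $N^{\zeta,p}$ be the same space with $I(\muu)$ acting as $I(\muu-p\pa{\muu}{\zeta}\zeta)$. Twisting changes neither the $T$-submodules nor the action of $Z$. The algebra $\cqg$ acts on $N^{\zeta,p}$ through \eqref{eq-pi}.

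\begin{thm}\label{thm-main}
Let $G$, $(w_1,w_2)$ and $\ii$ be arbitrary. There is an ample $\zeta$ with $\pa{\Lambda^0}{\zeta}\ne0$. For any such $\zeta$, all $p\gg0$, and all values of the $\gamma_k$, the following hold.

(i) The $\cqg$-submodules of $\tm^{\zeta,p}$ are exactly its $T$-submodules. Hence $\tm^{\zeta,p}$ is indecomposable over $\cqg$, and its simple quotients are in bijection with the simple $\mathcal C'$-modules.

(ii) The modules $N^{\zeta,p}$, $N\in\tirr$, are pairwise non-isomorphic simple $\cqg$-modules. Taking annihilators makes them a bundle onto the primitive ideals of type $(w_1,w_2)$, with fiber
\[\operatorname{Irr}L_{q^{m_1}}(2)\times\dots\times\operatorname{Irr}L_{q^{m_{r-s}}}(2).\]
\end{thm}

\begin{proof}
Since $\Lambda^0\not\subset\Lambda_Z$, the string $\zeta$ exists by Proposition \ref{prop-ample}(ii). Choose $\beta\in\Lambda^0$ with $\pa{\beta}{\zeta}>0$. By the same proposition,
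\[\tau^p\beta=\beta+p\pa{\beta}{\zeta}\zeta\]
is ample for $p\gg0$. On $\tm^{\zeta,p}$, the monomial $I(\tau^p\beta)$ acts as $I(\beta)\in T^0$ acts on $\tm$, that is, diagonalizably. Lemma \ref{lem-ore}(ii) now shows that $R$-submodules are $T$-submodules.

As $T$ is a localization of $R$, every $R$-linear map between $T$-modules is $T$-linear. The rest of (i) therefore follows from the description of $\tm$ over $T$. A twisted member of $\tirr$ lying over $\mm$ is still killed by $\mm$, so its annihilator is $P_\mm$. With \eqref{eq-c} this gives (ii).
\end{proof}

The weight condition can be dropped if the twist is allowed to depend on the module.

\begin{thm}\label{thm-every}
For every simple $T$-module $N$ there is an ample $\zeta$ such that $N^{\zeta,p}$ is a simple $\cqg$-module for all $p\gg0$.
\end{thm}

\begin{proof}
Write $\Lambda=\Lambda_Z\oplus\Lambda'$ and $T=Z\otimes T'$. The center acts on $N$ by scalars, since $N$ has countable dimension. So $N$ is simple over $T'$. As $T'$ is not a division ring, a nonzero vector $v\in N$ is killed by some nonzero $f\in T'$.

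By Proposition \ref{prop-ample}(ii), choose an ample $\zeta$ such that $\pa{\cdot}{\zeta}$ is injective on the support of $f$. Multiply $f$ on the left by the inverse of the term on which this function is smallest. We may then assume
\[f=1-\sum_{\muu} c_{\muu}I(\muu),\qquad\pa{\muu}{\zeta}>0.\]
In $N^{\zeta,p}$ the relation $fv=0$ becomes
\[v=\sum_{\muu}c_{\muu}I\big(\muu+p\pa{\muu}{\zeta}\zeta\big)v.\]
Put $z=I(\zeta)$. For $p\gg0$, each monomial on the right has the form $t_{\muu}z$, where $t_{\muu}\in R$ is a monomial. Since $z$ commutes with $t_{\muu}$ up to a scalar, multiplying by $z^k$ gives $z^kv\in Rz^{k+1}v$ for all $k\in\Z$. Now apply Lemma \ref{lem-ore}(iii).
\end{proof}

\subsection{Dixmier's Program}

Fix an ample $\zeta$, for instance the string of $z_m$ in Proposition \ref{prop-ample}. Let $\Gamma\subset\Lambda$ be a maximal isotropic subgroup containing $\zeta$. Then $\Gamma=\Gamma^\perp\supset\Lambda_Z$ and $\Lambda/\Gamma\simeq\Z^r$. The monomials of $\Gamma$ span its group algebra $T_\Gamma$. For a character $\psi:\Gamma\to\C^*$, put
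\[N(\psi)=T\otimes_{T_\Gamma}\C_\psi.\]
This module has a basis indexed by $\Z^r$, on which each $I(\muu)$ acts by a weighted shift. Formula \eqref{eq-pi} then gives the action of every matrix coefficient.

\begin{thm}\label{thm-dixmier}
For every $\psi$, the $\cqg$-module $N(\psi)$ is simple. Its annihilator is $P_\mm$, where $\mm$ is the kernel of $\psi$ on $Z$. Every primitive ideal of type $(w_1,w_2)$ occurs in this way. Moreover, $N(\psi)\simeq N(\psi')$ if and only if $\psi'=q^{\pa{\cdot}{\muu}}\psi$ for some $\muu\in\Lambda$.
\end{thm}

\begin{proof}
The basis vector $I(\muu)\otimes1$ has $T_\Gamma$-weight $q^{\pa{\cdot}{\muu}}\psi$. These weights are distinct for distinct cosets, because $\Gamma^\perp=\Gamma$. So $N(\psi)$ is simple over $T$, and the isomorphism criterion holds. Since $I(\zeta)$ acts diagonally, $N(\psi)$ is simple over $R$ by Lemma \ref{lem-ore}(ii). Finally, every character of $\Lambda_Z$ extends to $\Gamma$.
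\end{proof}

The twist can also be replaced by a change of the tensor factors.

\begin{cor}\label{cor-tensor}
Every primitive ideal $P_\mm$ is the annihilator of a simple quotient of a tensor product $M_0'\otimes M_1'\otimes\dots\otimes M_m'$. Here $M_0'$ is one-dimensional, and $M_k'$ is lifted from a simple $\C_{q_{|i_k|}}[SL_2]$-module.
\end{cor}

\begin{proof}
By \eqref{eq-pi}, only strings with $b_k\ge0$ occur in $R$. Since $\zeta$ is ample, this forces $b_k(\zeta)>0$. Let $t_k=x^ay^b$, where $(a,b)$ is the primitive vector on the ray of $(a_k(\zeta),b_k(\zeta))$. Let
\[D=\C[P']\otimes\bigotimes_k\C[t_k^{\pm1}]\subset L,\]
and choose a character $\psi$ of $D$ that agrees with $\mm$ on $D\cap Z$.

The module $M'=L\otimes_D\C_\psi$ is a tensor product $M_0'\otimes\dots\otimes M_m'$. Each $M_k'$, $k\ge1$, is a simple $L_{q_{|i_k|}}(2)$-module on which $t_k$ is diagonal. By Lemma \ref{lem-ore}(ii), it is simple over $\C\langle x^{\pm1},y\rangle$, which is the image of $\C_{q_{|i_k|}}[SL_2]$.

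As a $T$-module, $M'$ has the direct summand $T\otimes_{T\cap D}\C_\psi$. By the choice of $\psi$, this summand has a simple quotient killed by $\mm$. That quotient is simple over $R$, because $I(\zeta)\in D$ acts diagonalizably on it.
\end{proof}

\subsection{Bernstein Inequality}

Let $\mathcal F_1\subset R$ be a finite dimensional generating subspace. We assume that it contains $1$, the matrix coefficients of the $V(\omega_i)$, and their antipodes. Put $\mathcal F_k=\mathcal F_1^k$. Enlarging $\mathcal F_1$ affects only the constants below.

\begin{lem}\label{lem-ad}
For every monomial $z\in R$ there is a constant $C$ such that $\mathcal F_{Ck}z^k\mathcal F_{Ck}$ contains a unit of $A$ for all $k\ge1$.
\end{lem}

\begin{proof}
\emph{Step 1.} By \cite[Theorem 7.3]{Ja}, the map
\[\beta:V'\otimes V\to V\otimes V',\qquad v'\otimes v\mapsto q^{-(\wt v,\wt v')}\Theta(v\otimes v'),\]
is an isomorphism of modules. Here $\Theta=\sum_{\nu\ge0}\Theta_\nu$, with $\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu$, $\Theta_0=1$ and $\Theta_{\alpha_i}\in\C^*F_i\otimes E_i$. The inverse of $\Theta$ has the same form. Both fix $v\otimes v'$ if $v$ is a lowest or $v'$ is a highest weight vector.

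Let $e_1,e_2,\dots$ be a weight basis of a module $V$, and put $t_{jk}=c_{e_j^*,e_k}$. Apply $\beta$ to $v_\lambda\otimes e_k$, and $\beta^{-1}$ to $v_{-\mu}\otimes e_k$. This gives
\begin{equation}\label{eq-comm}
\begin{aligned}
t_{jk}\,c_{f,v_\lambda}&=q^{(\wt e_k,\lambda)}\sum_lc_{A_{jl}f,\,v_\lambda}\,t_{lk},\\
t_{jk}\,c_{g,v_{-\mu}}&=q^{(\wt e_k,\mu)}\sum_lc_{B_{jl}g,\,v_{-\mu}}\,t_{lk}.
\end{aligned}
\end{equation}
The linear operators $A_{jl}$ and $B_{jl}$ do not depend on $k$. They have the following properties, where ``diagonal'' means acting by a nonzero scalar on each weight space.
\begin{itemize}
\item $A_{jl}=0$ unless $\wt e_l\ge\wt e_j$, and $B_{jl}=0$ unless $\wt e_l\le\wt e_j$.
\item $A_{jj}$ and $B_{jj}$ are diagonal.
\item If $\wt e_l=\wt e_j+\alpha_i$, then $A_{jl}f=e_j^*(F_ie_l)\,f\circ E_i$, up to a diagonal operator.
\item If $\wt e_l=\wt e_j-\alpha_i$, then $B_{jl}g=e_j^*(E_ie_l)\,g\circ F_i$, up to a diagonal operator.
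\end{itemize}

\emph{Step 2.} For a covector $\phi$ on $V(\lambda)\otimes V(-w_0\mu)$, write $c_\phi=c_{\phi,v_\lambda\otimes v_{-\mu}}$. These elements make up $R_\lambda^+R_\mu^-$. From \eqref{eq-comm} and $\sum_kt_{lk}S(t_{kj'})=\delta_{lj'}$ we get
\[\sum_kq^{-(\wt e_k,\lambda+\mu)}\,t_{jk}\,c_\phi\,S(t_{kj'})=c_{\phi'},\qquad\phi'=\sum_l(A_{jl}\otimes B_{lj'})\phi.\]
Take $V=V(\omega_i)$, with $e_1$ of highest weight and $e_2=F_ie_1$. For $(j,j')=(2,1)$ or $(1,2)$, only $l=1$ contributes. We obtain operators $\phi\mapsto\phi'$ of the forms
\[\phi\mapsto\phi\circ(E_i\otimes1)\circ D,\qquad\phi\mapsto\phi\circ(1\otimes F_i)\circ D',\]
where $D$ and $D'$ act by nonzero scalars on each tensor product of two weight spaces. In both cases $c_{\phi'}\in\mathcal F_1c_\phi\mathcal F_1$ in $R$.

\emph{Step 3.} Let $Q=V^+_{w_1,\lambda}\otimes V^-_{w_2,\mu}$. The image of $c_\phi$ in $R$ depends only on $\phi|_Q$. The space $Q$ is stable under $E_i\otimes1$, $1\otimes F_i$, $D$ and $D'$.

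Suppose that $c_\phi\ne0$ in $R$. Apply the operators of Step 2 for as long as the restriction to $Q$ can be kept nonzero. This stops after at most
\[p=\operatorname{ht}(\lambda-w_1\lambda)+\operatorname{ht}(\mu-w_2\mu)\]
steps. The final covector is nonzero on $Q$ and kills $\sum_i(E_i\otimes1)Q+\sum_i(1\otimes F_i)Q$. This subspace is the sum of all the tensor products of weight spaces in $Q$ other than the line of weights $(w_1\lambda,-w_2\mu)$. Hence
\[c^+_{w_1,\lambda}c^-_{w_2,\mu}\in\mathcal F_pc_\phi\mathcal F_p.\]

\emph{Step 4.} The invariant covector on $V(\nu)\otimes V(-w_0\nu)$ is nonzero on $v_\nu\otimes v_{-\nu}$. So $1\in R^+_\nu R^-_\nu$, and therefore $R^+_\lambda R^-_\mu\subset R^+_{\lambda+\nu}R^-_{\mu+\nu}$. Since $z$ is homogeneous, it lies in the image of a single $R^+_\lambda R^-_\mu$. By \eqref{eq-comm} we have $R^-_\mu R^+_\lambda\subset R^+_\lambda R^-_\mu$. So $z^k$ lies in the image of $R^+_{k\lambda}R^-_{k\mu}$, and Step 3 applies with $p$ linear in $k$.
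\end{proof}

\begin{thm}\label{thm-bernstein}
There is a constant $C$ with the following property. For any field $K\supset\C$, any $K\otimes A$-module $M$, and any $0\ne v\in M$,
\[\dim_K(K\mathcal F_{Ck}v)\ge(k+1)^r\qquad(k\ge1).\]
In particular, every simple $\cqg$-module of type $(w_1,w_2)$ has Gelfand--Kirillov dimension at least $r$. The bound is attained for every primitive ideal, by the modules $N(\psi)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop-ample}, there are ample strings $\zeta_1,\dots,\zeta_{2r}$ that are linearly independent modulo $\Lambda_Z$. Their Gram matrix is nondegenerate. Put $t_j=I(\zeta_j)$ and $z=t_1\cdots t_{2r}$, and assume $t_j\in\mathcal F_1$. Let $W_k$ be the $K$-span of the monomials $t_1^{k_1}\cdots t_{2r}^{k_{2r}}$ with $0\le k_j\le k$. It has dimension $(k+1)^{2r}$.

Let $0\ne a\in W_k$. Each function $\pa{\zeta_j}{\cdot}$ takes at most $C_1k$ values on the support of $a$, for a constant $C_1$. Together these functions separate the points of the support. The operation
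\[a\mapsto t_ja-q^lat_j\]
removes exactly the terms with $\pa{\zeta_j}{\muu}=l$, and translates the rest of the support by $\zeta_j$. Using at most $C_1k$ such operations for each $j$, we isolate one monomial. Its exponents are at most $(C_1+1)k$, so one more multiplication turns it into $z^{(C_1+1)k}$. By Lemma \ref{lem-ad}, the space $K\mathcal F_{C_2k}\,a\,\mathcal F_{C_2k}$ contains a unit of $A$, where $C_2$ does not depend on $a$, $k$ or $K$.

A unit does not kill $v$, so $a$ does not kill $\mathcal F_{C_2k}v$. Hence the map
\[W_k\to\operatorname{Hom}_K\big(K\mathcal F_{C_2k}v,\;K\mathcal F_{(C_2+2r)k}v\big)\]
is injective. Comparing dimensions gives the inequality with $C=C_2+2r$.

Simple modules of type $(w_1,w_2)$ are $A$-modules, so the inequality applies to them. On $N(\psi)$ the generators of $R$ act by sums of bounded shifts of $\Z^r$, so $\gk N(\psi)\le r$.
\end{proof}

\subsection{Holonomic Modules}

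Call a simple module over $A$ or $T$ \emph{holonomic} if it has growth $O(k^r)$ with respect to a finite generating set of that algebra. Let $T_k$ be the filtration of $T$ defined by a basis of $\Lambda$.

Every $N\in\tirr$ is holonomic. Indeed, a simple $L_q(2)$-module is a proper quotient of $L_q(2)$, so it has linear growth. By \eqref{eq-c}, a weight space of $N$ then has growth $O(k^{r-s})$ over $\mathcal C$, and $\Lambda/(\Lambda^0)^\perp$ has rank $s$. Twisting preserves holonomicity. So the modules in Theorem \ref{thm-main}(ii) also have Gelfand--Kirillov dimension exactly $r$.

Fix an ample $\zeta$ and put $z=I(\zeta)$. For $t\in\C^*$, let $\sigma_t$ be the automorphism $I(\muu)\mapsto t^{\pa{\muu}{\zeta}}I(\muu)$ of $T$. Let $N_t$ be the pullback of a $T$-module $N$ along $\sigma_t$.

\begin{thm}\label{thm-holonomic}
Let $N$ be a simple holonomic $T$-module.

(i) As an $A$-module, $N$ has finite length and a simple socle $\operatorname{soc}N$. The map $N\mapsto\operatorname{soc}N$ is a bijection from the simple holonomic $T$-modules to the simple holonomic $A$-modules on which $z$ is injective.

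(ii) For all $t$ outside finitely many cosets of $q^{\Z}$, the module $N_t$ is simple over $A$.

(iii) If $w_1=e$ or $w_2=e$, then the modules $\operatorname{soc}N$, $N\in\tirr$, form a bundle of simple $\cqg$-modules onto the primitive ideals of type $(w_1,w_2)$.
\end{thm}

\begin{proof}
(i) Let $N=Tv$ and $\mathcal F_1\subset T_c$. Given a chain of $A$-submodules with $\ell$ nonzero factors, choose a vector with nonzero image in each factor. All these vectors lie in some $T_{k_0}v$. By Theorem \ref{thm-bernstein},
\[\dim T_{k_0+cCk}\,v\ge\ell(k+1)^r\qquad(k\ge1).\]
Since $N$ is holonomic, this bounds $\ell$. Every nonzero $A$-submodule contains $z^kv$ for large $k$, by Lemma \ref{lem-ore}(i). So the socle is simple, and $T\otimes_A\operatorname{soc}N=N$.

Conversely, let $M$ be a simple holonomic $A$-module on which $z$ is injective. Then $T\otimes_AM$ is a simple $T$-module containing $M$. It is holonomic because $z^{c'k}T_k\subset\mathcal F_{c''k}$ for suitable constants $c'$ and $c''$.

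(ii) Let $K=\C(\xi)$, and let $K\otimes T$ act on $K\otimes N$ through $\sigma_\xi$. The argument of (i) works over $K$, so this module has finite length over $K\otimes A$. Hence the submodules generated by $v,zv,z^2v,\dots$ stabilize. Replace $v$ by a suitable $z^jv$ and clear denominators. We obtain an identity
\[b(\xi)\,v=\sum_l\xi^l\sigma_\xi(a_l)\,zv\qquad\text{in }\C[\xi^{\pm1}]\otimes N,\]
with $a_l\in A$ and a nonzero polynomial $b$. We have $z^kaz^{-k}=\sigma_{q^{-k}}(a)$ for $a\in T$. Multiplying by $z^k$ and setting $\xi=tq^k$ therefore gives
\[b(tq^k)\,z^kv\in\sigma_t(A)\,z^{k+1}v\qquad(k\in\Z).\]
If $tq^{\Z}$ contains no root of $b$, then $N_t$ is simple over $A$ by Lemma \ref{lem-ore}(iii).

(iii) All letters have the same sign, so \eqref{eq-pi} shows that every $h^\mu$ is a unit of $R$. Up to such a unit, $z_0$ equals a monomial $z'\in T^0$. Thus $A=R[z'^{-1}]$, and $z'$ acts diagonalizably on $N$. By Lemma \ref{lem-ore}(ii), $\operatorname{soc}N$ is simple over $R$. It is killed by the same $\mm$ as $N$, and it determines $N$ by (i).
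\end{proof}

For general $(w_1,w_2)$, we have proved that these socles are simple only over $A$. Theorem \ref{thm-main} and Corollary \ref{cor-tensor} give simple $\cqg$-modules, but they change either the action or the tensor factors. The following weak form of the conjecture keeps both, and we do not know whether it holds.

\begin{ques}
For every primitive ideal $P_\mm$, are there a word $\ii$ and parameters $\gamma_k$ such that the untwisted module $\tm$ has a simple $\cqg$-quotient with annihilator $P_\mm$?
\end{ques}

\end{document}
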